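\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Orb}{\mathcal{O}^*}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Random automorphisms of the rationals: a short proof]{A short proof of the structure theorem for random automorphisms of the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

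\begin{abstract}
Darji, Elekes, Kalina, Kiss and Vidny\'anszky determined which conjugacy classes of $\aut(\Q,<)$ are not Haar null. They also showed that these classes cover almost all of the group, and that each contains a translate of a non-empty portion of every non-empty compact set. We give a short and self-contained proof of their theorem in full. The main point is that a staircase in the plane can be tilted without changing the way it crosses a compact family of graphs. This reduces the case analysis of the original construction to two explicit staircases.
\end{abstract}

\maketitle

\section{Introduction}

What a typical automorphism of the rational numbers looks like depends on the notion of largeness one uses. For Baire category the answer is a single conjugacy class, by a theorem of Truss \cite{Truss}. For measure the question needs some interpretation, since $\aut(\Q,<)$ is not locally compact and has no Haar measure. The usual substitute for the null sets is the following.

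\begin{definition}[Christensen, \cite{Christensen}]
A subset of a Polish group $G$ is \emph{Haar null} if there are a Borel set $B$ containing it and a Borel probability measure $\mu$ on $G$ with $\mu(gBh)=0$ for all $g,h\in G$. A property holds for \emph{almost every} element if it fails only on a Haar null set.
\end{definition}

Dougherty and Mycielski \cite{DM} found the non-Haar null conjugacy classes of $S_\infty$. Darji, Elekes, Kalina, Kiss and Vidny\'anszky took up the problem for automorphism groups \cite{auto} and homeomorphism groups \cite{homeo}, and in \cite{autQ} they solved it for $\aut(\Q,<)$; see Theorem \ref{t:main} below. Their proof, the only one we know of, has three parts: the main theorem of \cite{auto}, a generalisation of a theorem of Christensen, and a recursion that translates a compact set into a given class. The recursion is the bulk of the work. It maintains eleven conditions through thirteen sub-cases.

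The purpose of this paper is to give a simpler proof. We keep the plan of \cite{autQ} of building the translating map point by point, with the points labelled by orbitals. We also take two further ideas from there: the rectangles with two free opposite sides, which appear in \cite[Remark 3.8]{autQ}, and the grouping of maps by the place where they reach a given height, from Case 3c of the recursion. What is new is the way points are added. Having two free opposite sides is an open condition, and a horizontal or vertical segment with free endpoints satisfies it trivially. Hence it suffices to draw staircases and then tilt them (Lemma \ref{l:tilt}). Only two staircases are needed, and neither depends on the conjugacy class (Lemma \ref{l:subdivide}). The cases concerning the ends of $\Q$ disappear because we start from an explicit two-sided infinite configuration.

The other two parts are replaced by direct arguments of one paragraph each. One is a bare version of the random back-and-forth construction of \cite{DM} and \cite{auto}. The other is the monotonicity argument used for homeomorphisms of the interval in \cite[Section 3]{homeo}, which becomes available in $\aut(\Q,<)$ through Lemma \ref{l:family}.

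Section \ref{s:prel} contains the notation, some standard facts and this lemma. In Section \ref{s:main} we state the theorem and prove it. No result of the papers mentioned above is used without proof.

\section{Preliminaries and notations}
\label{s:prel}

From now on $G=\aut(\Q,<)$, with the topology of pointwise convergence on the discrete set $\Q$. We identify each $f\in G$ with its extension to an increasing homeomorphism of $\R$. Thus intervals are real intervals and graphs are curves in $\R^2$. However, $\fix(f)$ denotes the set of \emph{rational} fixed points of $f$.

The next two notions are taken from \cite{auto,autQ}.

\begin{definition}
A set $A\subset G$ is \emph{compact catcher} if every compact $\K\subset G$ has a translate $g\K h$ contained in $A$. It is \emph{compact biter} if every non-empty compact $\K\subset G$ has a non-empty relatively open subset with such a translate.
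\end{definition}

The following three facts are standard; see \cite{EN} for background.

\begin{fact}
\label{f:biter}
No compact biter set is Haar null.
\end{fact}
\begin{proof}
Let $B$ be a Borel set containing a compact biter set, and let $\mu$ be a Borel probability measure. Restrict $\mu$ to a compact set of positive measure, and let $\K$ be the support of the restriction. Every non-empty relatively open subset of $\K$ has positive measure, and one of them lies in a translate of $B$.
\end{proof}

\begin{fact}
\label{f:union}
Let $A,B\subset G$ be conjugacy invariant Borel sets, and let $\mu,\nu$ be Borel probability measures with $\mu(gA)=\nu(gB)=0$ for all $g\in G$. Then $A\cup B$ is Haar null.
\end{fact}
\begin{proof}
As $gAh=ghA$, all two-sided translates of $A$ are $\mu$-null, and likewise for $B$ and $\nu$. By Fubini's theorem the convolution $\mu*\nu$ vanishes on the translates of both sets.
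\end{proof}

\begin{fact}
\label{f:compact}
Let $\K\subset G$ be compact. For each $r\in\Q$, the numbers $h(r)$ and $h^{-1}(r)$ take finitely many values as $h$ ranges over $\K$. Moreover, the union of the graphs of the elements of $\K$ is closed in $\R^2$.
\end{fact}
\begin{proof}
The maps $h\mapsto h^{\pm1}(r)$ are continuous into a discrete space, which gives the first statement. Suppose that $(x_n,h_n(x_n))\to(x,y)$ with $h_n\in\K$. We may assume that $h_n\to h\in\K$. If $p<x<q$ with $p,q\in\Q$, then $h(p)<h_n(x_n)<h(q)$ for large $n$, so $h(p)\le y\le h(q)$. Therefore $y=h(x)$.
\end{proof}

\subsection{A monotone family of automorphisms}

Uncountably many automorphisms cannot take distinct values at a rational number. They can do so at all the irrationals, and even in a uniform order. We order $2^\omega$ lexicographically.

\begin{lemma}
\label{l:family}
There is a continuous map $t\mapsto\tau_t$ from $2^\omega$ to $G$ such that $\tau_t(x)<\tau_u(x)$ whenever $t<u$ and $x$ is irrational.
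\end{lemma}
\begin{proof}
We use the classical coding of the reals by sequences of integers (see e.g.\ \cite[Section 3]{Ervin}). Cut $\R$ into the intervals $I_{(n)}=(n,n+1)$, $n\in\Z$. Recursively, cut each $I_w$ into open intervals $I_{w^\frown n}$, $n\in\Z$, listed from left to right, along a two-sided sequence of rationals converging to the endpoints of $I_w$. Do this so that every rational is eventually a cut point. Code the left endpoint of $I_w$ by $w$. For $\alpha\in\Z^\omega$, each $I_{\alpha|n}$ contains the closure of the next, so $\bigcap_n I_{\alpha|n}$ is a non-empty convex set without rationals. It is thus a single irrational, which we code by $\alpha$.

This identifies $\R$ with the set of non-empty finite or infinite sequences of integers, ordered lexicographically, with each sequence preceding its extensions. Let $\tau_t$ add $t_i$ to the $i$th term of a code, for every $i$ for which that term exists. This is an increasing bijection that preserves lengths, so $\tau_t\in G$. Its value at a rational depends on finitely many terms of $t$, which gives continuity. Finally, $t<u$ implies $\alpha+t<\alpha+u$ for every $\alpha\in\Z^\omega$.
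\end{proof}

\section{Characterisation of the non-Haar null conjugacy classes}
\label{s:main}

We first recall the invariants of conjugacy in $G$, for which \cite{Glass} is a general reference.

\begin{definition}
An \emph{orbital} of $f\in G$ is the convex hull in $\Q$ of an orbit $\{f^n(r):n\in\Z\}$, where $r\in\Q$. The orbitals partition $\Q$ into convex sets, so they form a linearly ordered set $\Orb_f$. The \emph{parity} $s_f(O)$ of an orbital $O$ is the common value of $\sgn(f(r)-r)$ for $r\in O$.
\end{definition}

An orbit cannot pass a real fixed point, and a bounded half of an orbit converges to one. Hence, for rationals $p<q$,
\begin{equation}
\label{e:orbital}
\text{$p$ and $q$ share an orbital of $f$}\iff f(x)\ne x\text{ for all real }x\in[p,q].
\end{equation}

We can now state the theorem.

\begin{theorem}[Darji, Elekes, Kalina, Kiss, Vidny\'anszky, {\cite[Theorem 3.2]{autQ}}]
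\label{t:main}
Almost every $f\in\aut(\Q,<)$ has the following properties:
\begin{enumerate}
\item\label{p:alt} between any two distinct orbitals of the same non-zero parity there is an orbital of a different parity;
\item\label{p:fin} $\fix(f)$ is finite.
\end{enumerate}
A conjugacy class is non-Haar null exactly when one, equivalently each, of its elements has both properties. All such classes are compact biters, and those with $\fix(f)=\emptyset$ are compact catchers.
\end{theorem}

As in \cite{autQ}, call $f$ \emph{good} if it satisfies \eqref{p:alt} and \eqref{p:fin}. Both properties are conjugacy invariant. So, by Fact \ref{f:biter}, Theorem \ref{t:main} follows from the next two statements.

\begin{theorem}
\label{t:large}
The conjugacy class of a good $f$ is compact biter. If $\fix(f)=\emptyset$, it is compact catcher.
\end{theorem}

\begin{theorem}
\label{t:small}
Almost every automorphism is good.
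\end{theorem}

To recognise conjugates we use the classical criterion \cite[Theorem 2.2.5]{Glass}.

\begin{lemma}
\label{l:conj}
If there is a bijection $\Orb_f\to\Orb_{f'}$ preserving order and parity, then $f$ and $f'$ are conjugate.
\end{lemma}
\begin{proof}
For each pair of corresponding orbitals $O,O'$ pick $p\in O$ and $p'\in O'$, and put $k(p)=p'$. If the parity is non-zero, put $k(f(p))=f'(p')$, interpolate linearly between $p$ and $f(p)$, and extend by the rule $kf=f'k$ to an increasing bijection $O\to O'$. Together these maps form an element $k\in G$ with $kf=f'k$.
\end{proof}

The essential case of Theorem \ref{t:large} is the following.

\begin{proposition}
\label{p:catch}
Let $f$ be good with $\fix(f)=\emptyset$, and let $\K\subset G$ be non-empty and compact. Then there is $g\in G$ such that $g^{-1}h$ is conjugate to $f$ for all $h\in\K$.
\end{proposition}

In other words, we have to draw one graph that crosses all the graphs from $\K$ in the pattern in which the diagonal crosses the graph of $f$. Let $\Gamma$ be the union of the graphs of the elements of $\K$, and for $h\in\K$ put
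\[
\sigma_h(x,y)=\sgn(h(x)-y).
\]
This function is non-decreasing in $x$, non-increasing in $y$, and constant on every connected set that misses $\Gamma$.

A \emph{vertex} is a point of $\Q^2\setminus\Gamma$. For vertices $P=(a,c)$ and $Q=(b,d)$ we write $P<Q$ if $a<b$ and $c<d$. In this case the rectangle $[P,Q]=[a,b]\times[c,d]$ is called a \emph{box} if it has two opposite closed sides that miss $\Gamma$. We say that $h\in\K$ \emph{crosses} the box if $\sigma_h(P)\ne\sigma_h(Q)$. Observe that
\begin{equation}
\label{e:miss}
\text{if $h\in\K$ does not cross a box, then its graph misses the box.}
\end{equation}
Indeed, one of the two sides contains $P$ and the other contains $Q$. So $\sigma_h$ has the same non-zero value at all four corners, and by monotonicity on the whole box.

A \emph{subdivision} of $[P,Q]$ is a sequence of vertices $P=P_0<\dots<P_m=Q$ in which every $[P_{j-1},P_j]$ is a box. A \emph{staircase} is a finite sequence of vertices, each obtained from the preceding one by moving straight to the right or straight up.

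\begin{lemma}
\label{l:tilt}
Let $P<Q$ and let $P=S_0,\dots,S_m=Q$ be a staircase. Then $[P,Q]$ has a subdivision $P_0<\dots<P_m$ with $\sigma_h(P_j)=\sigma_h(S_j)$ for all $j$ and all $h\in\K$.
\end{lemma}
\begin{proof}
For a rational $\varepsilon\in(0,1)$ put
\[
P_j=(1-\varepsilon)S_j+\varepsilon\bigl(P+\tfrac jm(Q-P)\bigr).
\]
These points are rational and increase strictly, in both coordinates, from $P$ to $Q$. As $\varepsilon\to0$, two opposite sides of the rectangle $[P_{j-1},P_j]$ shrink to the points $S_{j-1}$ and $S_j$. Since $\Gamma$ is closed, each $S_j$ is the centre of a disc missing $\Gamma$. So any small enough $\varepsilon$ works.
\end{proof}

\begin{lemma}
\label{l:subdivide}
Let $[P,Q]$ be a box, and let $\K'$ be the set of those $h\in\K$ that cross it.
\begin{enumerate}[label=(\alph*)]
\item\label{s:one} For every vertex $Z$ with $P<Z<Q$ there is a subdivision containing $Z$ in which each $h\in\K'$ crosses exactly one box.
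\item\label{s:three} There is a subdivision in which each $h\in\K'$ crosses exactly three boxes, and any two of these triples are equal or disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=(a,c)$ and $Q=(b,d)$. Reflecting in the diagonal and replacing $\K$ by $\K^{-1}$ merely reverses all signs, so we may assume that the vertical sides of the box miss $\Gamma$. For $h\in\K'$, monotonicity then gives $\sigma_h=-1$ on the left side and $\sigma_h=1$ on the right side.

\ref{s:one} Let $Z=(x,y)$. Along the staircase
\[
P,\ (a,y),\ Z,\ (b,y),\ Q
\]
each $h\in\K'$ has the signs $-,-,\pm,+,+$, with exactly one change. Apply Lemma \ref{l:tilt} to the part from $P$ to $Z$ and to the part from $Z$ to $Q$.

\ref{s:three} The numbers $h^{-1}(d)$ with $h\in\K'$ form a finite set $x_1<\dots<x_k$ of rationals in $(a,b)$. Put $x_0=a$ and $\K_i=\{h\in\K':h(x_i)=d\}$. By Fact \ref{f:compact} there is a rational $v_0\in(c,d)$ with $h(x_{i-1})<v_0$ for all $i$ and all $h\in\K_i$. By the same fact, for $i=1,\dots,k$ in turn we can choose first a rational $u_i<x_i$ greater than all $h^{-1}(v_{i-1})$ with $h\in\K_i$, and then a rational $v_i<d$ greater than all $h(u_i)$ with $h\in\K_i$. Thus
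\begin{equation}
\label{e:steps}
h(x_{i-1})<v_0\le v_{i-1}<h(u_i)<v_i<d=h(x_i)\qquad(h\in\K_i).
\end{equation}
In particular, $x_{i-1}<u_i<x_i$. Go from $P$ up to $(x_0,v_0)$, then for $i=1,\dots,k$ take the three steps
\begin{equation}
\label{e:zigzag}
(x_{i-1},v_{i-1})\to(u_i,v_{i-1})\to(u_i,v_i)\to(x_i,v_i),
\end{equation}
and finish with $(b,v_k)$ and $Q$ (see Figure \ref{fig}).

Let $h\in\K_i$. By \eqref{e:steps}, its signs at the four points of \eqref{e:zigzag} are $-,+,-,+$. The earlier points $(x,y)\neq P$ have $x\le x_{i-1}$ and $y\ge v_0$, so the sign there is $-$, as it is at $P$. The later points $(x,y)\ne Q$ have $x\ge x_i$ and $y<d$, so the sign there is $+$, as it is at $Q$. Together with \eqref{e:miss}, this shows that all our points are vertices. They form a staircase along which $h$ changes sign exactly at the three steps \eqref{e:zigzag}. Apply Lemma \ref{l:tilt}.
\end{proof}

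\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[gray] (0,0) rectangle (10,4);
\foreach \s in {0.6,1.1,1.6} \draw[gray] (\s,0)--(4,4);
\foreach \s in {3.4,4.3,5.2} \draw[gray] (\s,0)--(8.6,4);
\draw[very thick] (0,0)--(0,0.8)--(2.3,0.8)--(2.3,2.3)--(7.4,2.3)--(7.4,3.4)--(10,3.4)--(10,4);
\foreach \x/\y in {0/0,0/0.8,2.3/0.8,2.3/2.3,4/2.3,7.4/2.3,7.4/3.4,8.6/3.4,10/3.4,10/4} \fill (\x,\y) circle (2.5pt);
\node[left] at (0,0) {$P$};
\node[right] at (10,4) {$Q$};
\node[above] at (4,4) {$(x_1,d)$};
\node[above] at (8.6,4) {$(x_2,d)$};
\node[below] at (1.1,0) {$\K_1$};
\node[below] at (4.3,0) {$\K_2$};
\end{tikzpicture}
\caption{A staircase that turns one crossing into three.}
\label{fig}
\end{figure}

Now we bring in $f$. A \emph{chain} is a set $C$ of vertices $\dots<P_{-1}<P_0<P_1<\cdots$ such that both coordinates are unbounded above and below, and every $[P_n,P_{n+1}]$ is a box. A \emph{labelled chain} is a chain with maps $\phi_h:C\to\Orb_f$, $h\in\K$, such that
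\begin{enumerate}[label=(\roman*)]
\item\label{i:mono} each $\phi_h$ is non-decreasing, with range coinitial and cofinal in $\Orb_f$;
\item\label{i:sign} $s_f(\phi_h(P))=\sigma_h(P)$ for all $P\in C$ and $h\in\K$;
\item\label{i:box} for each box $[P_n,P_{n+1}]$, the pair $(\phi_h(P_n),\phi_h(P_{n+1}))$ is the same for all $h$ that cross it, while $\phi_h(P_n)=\phi_h(P_{n+1})$ for all other $h\in\K$.
\end{enumerate}
If some $h$ crosses the box, we call the common pair in \ref{i:box} the \emph{type} of the box.

\begin{claim}
\label{c:start}
There is a labelled chain.
\end{claim}
\begin{proof}
List the orbitals of the integers in order, with repetitions. Between any two consecutive terms that are distinct and have equal parity, insert an orbital of the opposite parity, using \eqref{p:alt} and $\fix(f)=\emptyset$. We obtain a non-decreasing, coinitial and cofinal sequence $(O_n)_{n\in\Z}$ in which consecutive terms are equal or of opposite parity. Put $e_n=s_f(O_n)$.

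Working outwards from $z_0=0$ and using Fact \ref{f:compact}, choose rationals $z_n$, $n\in\Z$, such that $z_{n+1}$ exceeds $z_n+1$, $h(z_n)$ and $h^{-1}(z_n)$ for all $h\in\K$. Our definitions depend only on the order, so we may reparametrise both axes by an element of $G$ and assume that $z_n=n$. Then $n-1<h(n)<n+1$. Hence $\sigma_h(x,y)=\sgn(x-y)$ at all integer points off the diagonal.

Define $P_n$, $n\in\Z$, by $P_0=(e_0,-e_0)$ and
\[
P_{n+1}-P_n=
\begin{cases}
(1,1)&\text{if }e_n=e_{n+1},\\
(5,1)&\text{if }e_n<e_{n+1},\\
(1,5)&\text{if }e_n>e_{n+1}.
\end{cases}
\]
Then $P_n$ is an integer point of the line $x-y=2e_n$. So every $\sigma_h$ equals $e_n$ at $P_n$ and at its four neighbours in $\Z^2$, and by monotonicity on the unit segments joining $P_n$ to them. Each $[P_n,P_{n+1}]$ has two opposite sides of length $1$, and is therefore a box. Put $\phi_h(P_n)=O_n$ for all $h$.
\end{proof}

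\begin{claim}
\label{c:extend}
Let $r\in\Q$ and $O\in\Orb_f$. Every labelled chain can be extended, keeping its labels, to one that meets both lines $x=r$ and $y=r$ and has $O$ in the range of every $\phi_h$.
\end{claim}
\begin{proof}
We subdivide boxes. When $h$ does not cross the box being subdivided, we always let $\phi_h$ be constant on the subdivision. By \eqref{e:miss} this respects \ref{i:mono}--\ref{i:box}, so only the maps that cross the box need attention.

If one of the two lines misses the chain, it passes through the interior of a box. It meets $\Gamma$ in a finite set, so it contains a vertex $Z$ in that interior. Subdivide by Lemma \ref{l:subdivide}\ref{s:one}. If $h$ crosses the old box and the type of that box is $(A,B)$, let $\phi_h$ switch from $A$ to $B$ at the one new box that $h$ crosses. This preserves \ref{i:mono}--\ref{i:box}. Do the same for the other line.

Next consider each box whose type $(A,B)$ satisfies $A<O<B$. As $A$ and $B$ have opposite parities, one of them has the parity of $O$. Applying \eqref{p:alt} to this orbital and $O$, we obtain orbitals $A<A'<B'<B$ of alternating parities with $O\in\{A',B'\}$. Subdivide by Lemma \ref{l:subdivide}\ref{s:three}. If $h$ crosses the old box, let $\phi_h$ run through $A,A',B',B$, switching at the three new boxes that $h$ crosses. Conditions \ref{i:mono} and \ref{i:sign} are clear, and \ref{i:box} holds because the triples are equal or disjoint. Finally, if $O$ was not in the range of $\phi_h$, then by \ref{i:mono} and \ref{i:box} the map $h$ crossed one of the boxes just considered. So $O$ is in the range now.
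\end{proof}

\begin{proof}[Proof of Proposition \ref{p:catch}]
Start with Claim \ref{c:start} and apply Claim \ref{c:extend} successively to the countably many pairs $(r,O)$. The union of the resulting chains is linearly ordered by $<$ and projects onto $\Q$ in both coordinates. So it equals $\{(p,g(p)):p\in\Q\}$ for some $g\in G$.

Fix $h\in\K$ and put $\phi(p)=\phi_h(p,g(p))$. Then $\phi:\Q\to\Orb_f$ is a non-decreasing surjection, and by \ref{i:sign}
\begin{equation}
\label{e:parity}
s_f(\phi(p))=\sgn(h(p)-g(p))=\sgn(g^{-1}h(p)-p).
\end{equation}
By Lemma \ref{l:conj} it suffices to show that the fibres of $\phi$ are the orbitals of $g^{-1}h$. Let $p<q$ be rational.

If $\phi(p)<\phi(q)$, then by \eqref{p:alt} both parities occur among the orbitals $O$ with $\phi(p)\le O\le\phi(q)$. By surjectivity and \eqref{e:parity}, $g^{-1}h(x)-x$ takes both signs on $[p,q]$. So $p$ and $q$ lie in different orbitals of $g^{-1}h$.

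If $\phi(p)=\phi(q)$, take one of our chains that contains $(p,g(p))$ and $(q,g(q))$. By \ref{i:mono} and \ref{i:sign}, $h$ crosses none of its boxes between these two vertices. These boxes cover the graph of $g$ over the real interval $[p,q]$, and by \eqref{e:miss} the graph of $h$ misses them. So $g^{-1}h$ has no fixed point in $[p,q]$, and $p$ and $q$ share an orbital by \eqref{e:orbital}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
The second statement is Proposition \ref{p:catch}. For the first, let $H$ be the pointwise stabiliser of the finite set $\fix(f)$. This is a clopen subgroup containing $f$. Restriction to the intervals of $\Q\setminus\fix(f)$, each of which is order isomorphic to $\Q$, identifies the topological group $H$ with a finite power of $G$. Each coordinate of $f$ is then good and has no rational fixed point.

Given a compact set $\K$ and $h_0\in\K$, the set $\mathcal L=h_0^{-1}(\K\cap h_0H)$ is a non-empty compact subset of $H$. Applying Proposition \ref{p:catch} to each of its projections, we get $g\in H$ such that all elements of $g^{-1}\mathcal L$ are conjugate to $f$. As $\K\cap h_0H$ is non-empty and relatively open in $\K$, we are done.
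\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
Let $\mathcal A$ and $\mathcal B$ be the sets where \eqref{p:alt} and \eqref{p:fin} fail, respectively. Both are conjugacy invariant. We check the remaining hypotheses of Fact \ref{f:union}.

For rationals $p<q$ and $e=\pm1$, let $\mathcal A_{p,q,e}$ be the closed set of those $f$ for which $p$ and $q$ lie in different orbitals and $\sgn(f(r)-r)=e$ for all $r\in[p,q]\cap\Q$. Then $\mathcal A$ is the union of these countably many sets. If $f\in\mathcal A_{p,q,e}$, then $e(f(x)-x)\ge0$ on $[p,q]$, and by \eqref{e:orbital} equality holds at some $x$, necessarily irrational. Consequently, of two members of $\mathcal A_{p,q,e}$ neither lies strictly below the other at all irrationals. So, with $\tau_t$ from Lemma \ref{l:family} and any $g\in G$, each $\mathcal A_{p,q,e}$ contains $g^{-1}\tau_t$ for at most one $t$. Thus $\{t:\tau_t\in g\mathcal A\}$ is countable. If $\mu$ is the image of the coin-tossing measure under $t\mapsto\tau_t$, then $\mu(g\mathcal A)=0$.

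The set $\mathcal B$ is $G_\delta$, and $g\mathcal B$ consists of the automorphisms that agree with $g$ at infinitely many rationals. Enumerate $\Q$ and build a random $h\in G$ by back and forth, adding one pair at each step $n=1,2,\dots$ as follows. For odd $n$, take the first rational outside the current domain, and choose its image uniformly from the first $2^n$ rationals that keep the map strictly increasing. For even $n$, choose in the same way a preimage for the first rational outside the current range. The result depends continuously on the choices, so its distribution $\nu$ is a Borel probability measure on $G$. For a fixed $g\in G$, the pair added at step $n$ lies on the graph of $g$ with probability at most $2^{-n}$. By the Borel--Cantelli lemma, $\nu(g\mathcal B)=0$.
\end{proof}

\end{document}
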